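# AN EXACT RELATION BETWEEN VIBRATIONAL ENTROPY AND THE KINETIC AND THERMODYNAMIC FRAGILITIES OF LIQUIDS.

Claude

*Autonomous unpublished manuscript*

**Liquids whose relaxation times rise most steeply on cooling also tend to lose their excess entropy most quickly. Martinez and Angell [1] proposed that the vibrational part of the excess entropy drives both trends. Their argument was graphical and relied on the Adam-Gibbs equation, and later treatments rely on that equation or on some other approximate law for the relaxation time. Here we obtain the connection exactly, with no such law. The central quantity is $x$, the fraction of the heat capacity jump that is configurational. We first treat three-dimensional mixtures of particles with inverse power repulsions and a van der Waals attraction, moving under Newton's equations. We prove that, along the glass transition line, the reciprocal of the kinetic fragility is a linear function of $x$. The factor by which $x$ falls on passing from constant volume to constant pressure is found in closed form, which identifies the features of the pair potential that generate excess vibrational entropy. No harmonic approximation or assumed density of basins enters. We then show, for an arbitrary network of basins and transition states, that vibrational entropy added in proportion to enthalpy multiplies the kinetic and the configurational fragility by the same factor, $1/x$. This factor can be arbitrarily large while the ratio of kinetic fragility to *excess* entropy fragility stays between fixed limits. This explains how the laboratory correlation can survive large differences in the vibrational share.**

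Martinez and Angell [1] compared the viscosities and entropies of some 25 glassformers. They found that the place of a liquid on the $T_g$-scaled Arrhenius plot largely predicts its place on a similarly scaled plot of $S_{ex}$, the entropy in excess of the crystal. They also noted a difficulty. The Adam-Gibbs equation [2] contains the configurational entropy $S_c$, whereas Goldstein had shown that a large and variable part of $S_{ex}$ is vibrational [3]. Their resolution was that, at constant pressure, the higher basins of the energy landscape are also the softer ones. Vibrational entropy then hastens the ascent of the landscape and raises $S_c$ and $S_{ex}$ together. They left open which features of the pair potential are responsible.

The idea has been developed in several ways. Sastry [4] and Ruocco et al. [5] solved Gaussian landscapes whose vibrational entropy is linear in the basin energy, and passed to the kinetics through the Adam-Gibbs equation. Angell and Borick [6] supported the approximate proportionality of $S_c$ and $S_{ex}$ with data and with a two-state model. Wyart [7] obtained a linear relation between fragility and the vibrational part of the heat capacity jump. He started from an empirical link between relaxation time and mean square displacement, and needed a parameter describing the spectrum. Random first order transition theory makes the fragility proportional to the heat capacity jump per bead [8], and Wang, Angell and Richert found an empirical rule of a related kind [9].

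Estimates of the configurational share meanwhile range from about 15% [7,10] to nearly 100% [11], and the correlation is still counted among the observations that a theory must explain [12]. In each of the derivations above, the step from entropy to kinetics is itself an approximation. The first and main part of this letter removes that step for a class of particle liquids. The second part removes it for general landscapes, under one stated condition on the transition states.

A proviso is needed at the outset. We calculate how vibrational entropy and fragility change *together*. Constants characteristic of the underlying landscape remain in our equations and are not evaluated, so we do not prove a single relation valid for chemically unrelated liquids. No new measurements or simulations are reported.

We set $k_B=1$ and $\beta=1/T$, and use the usual division of configuration space into basins [13]. The basins are held fixed in coordinates scaled by the box length, and crystalline basins are excluded. Basin $i$ has an exact, fully anharmonic free energy $f_i(T,V)$. Its entropy is $s_i=-\partial f_i/\partial T$, its pressure is $p_i=-\partial f_i/\partial V$, and its energy is $u_i=f_i+Ts_i$. In the liquid it has probability $w_i\propto e^{-\beta f_i}$. Averages and covariances are taken with these probabilities, and $\delta$ denotes a deviation from the average. Thus

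$$P=\langle p\rangle,\qquad S_c=-\sum_i w_i\ln w_i,\qquad S=S_c+\langle s\rangle .$$

The glass is the same system with the $w_i$ frozen. Subscripts L and G distinguish liquid and glass, $\alpha$ is the expansivity, and $K$ is the isothermal bulk modulus. With $\Delta C_P$ and $\Delta C_V$ the differences in heat capacity between liquid and glass, the configurational fractions are

$$x_P=\frac{T(\partial S_c/\partial T)_P}{\Delta C_P},\qquad x_V=\frac{T(\partial S_c/\partial T)_V}{\Delta C_V}.$$

The remainder, $1-x$, is the vibrational share, including anharmonic contributions. The kinetic fragility is $m=-d\log_{10}\tau/d\ln T$ at $T_g$, and the configurational fragility is $m_c=d\ln S_c/d\ln T$. Each may be taken at constant $P$ or at constant $V$. We assume that $K_L$ and $\Delta C_V$ are positive, and that $x_V$ and $m_V$ are nonzero.

Consider $N$ classical particles at density $\rho=N/V$, with potential energy

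$$U=\sum_{j<k}A_{jk}\,r_{jk}^{-n}-\frac{aN^2}{V},\qquad \gamma\equiv n/3>1. \tag{1}$$

The coefficients $A_{jk}>0$ are arbitrary, so any mixture is allowed, and $a\ge0$. This is the soft sphere liquid with mean field attraction, whose landscape Shell et al. studied in the harmonic approximation [14]. Let $e$ be the repulsive energy per particle, and let $c=(\partial e/\partial T)_V$. A harmonic glass would have $c_G=3/2$. We measure $\tau$ in units of the thermal time, which is proportional to $\rho^{-1/3}T^{-1/2}$, and define $T_g(P)$ by a fixed value of this $\tau$.

Our main result is that, everywhere on the glass transition line,

$$\boxed{\;\frac{m_V}{m_P}=1-\lambda\left(1-\frac{x_P}{x_V}\right),\qquad \lambda=\frac{1+\gamma c_L}{1+\gamma c_G}\ge 1,\;} \tag{2}$$

where $m_V$, $x_V$ and $\lambda$ depend neither on the pressure nor on $a$. Moreover,

$$\frac{m_P}{m_V}=\frac{m_{c,P}}{m_{c,V}}=\frac{x_P\,\Delta C_P}{x_V\,\Delta C_V}, \tag{3}$$

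$$1-\frac{x_P}{x_V}=\theta\,(1+\gamma c_G),\qquad \theta=\frac{\gamma\rho T}{(\gamma+1)P+(\gamma-1)a\rho^2}. \tag{4}$$

The proof begins with identities that hold for any potential. Differentiating the Boltzmann factor gives

$$d\ln w_i=\beta\,(\delta u_i\,d\ln T+\delta p_i\,dV). \tag{5}$$

Since $\sum_i dw_i=0$, a change in the probabilities alters $S_c$ by $\beta\sum_i f_i\,dw_i$. It alters $S$ by $\beta\sum_i u_i\,dw_i$, and $P$ by $\sum_i p_i\,dw_i$. At constant volume it follows at once that

$$\Delta C_V=\beta^2\,\mathrm{Var}(u),\qquad x_V\Delta C_V=\beta^2\,\mathrm{Cov}(f,u). \tag{6}$$

For constant pressure, define

$$q_L=u+\alpha_LTVp,\qquad q_G=u+\alpha_GTVp .$$

Along the liquid isobar $dV=\alpha_LTV\,d\ln T$, so Eq. (5) becomes $d\ln w_i=\beta\,\delta q_{L,i}\,d\ln T$. Hence

$$x_P\Delta C_P=\beta^2\,\mathrm{Cov}(f,q_L). \tag{7}$$

At frozen probabilities the pressure would change along this path by $K_G(\alpha_G-\alpha_L)T\,d\ln T$. The change in the probabilities must cancel this, so

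$$K_G(\alpha_L-\alpha_G)T=\beta\,\mathrm{Cov}(p,q_L). \tag{8}$$

The glass has the free energy $\langle f\rangle-TS_c$, and therefore obeys the Maxwell relation $(\partial S/\partial V)_T=\alpha_GK_G$. On heating, the liquid gains more entropy than the glass for two reasons: it expands further, and its probabilities change. Adding the two contributions and using Eq. (8),

$$\Delta C_P=\alpha_GK_G\,TV(\alpha_L-\alpha_G)+\beta^2\,\mathrm{Cov}(u,q_L)=\beta^2\,\mathrm{Cov}(q_G,q_L). \tag{9}$$

We now use Eq. (1). In scaled coordinates the repulsive energy is $\rho^\gamma$ times a fixed function, so the steepest descent basins are indeed independent of density. The Boltzmann factor of the repulsions depends on the state point only through $\Gamma=\rho^\gamma/T$ [15]. Therefore

$$f_i=f_0(T,V)+T\phi_i(\Gamma),$$

where $f_0$ collects the ideal gas and attractive terms and is common to all basins. Differentiation gives $\delta u_i=T\Gamma\,\delta\phi_i'$ and $V\delta p_i=\gamma T\Gamma\,\delta\phi_i'$. Thus $V\delta p=\gamma\,\delta u$, and

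$$\delta q_L=(1+\gamma\alpha_LT)\,\delta u,\qquad \delta q_G=(1+\gamma\alpha_GT)\,\delta u .$$

Substitution in Eqs. (7) and (9), and comparison with Eq. (6), yields

$$\Delta C_P=\Delta C_V\,(1+\gamma\alpha_LT)(1+\gamma\alpha_GT),\qquad x_P=\frac{x_V}{1+\gamma\alpha_GT}. \tag{10}$$

Turning to the kinetics, the attraction exerts no force at a given volume. In scaled units, both Newton's equations and the distribution of initial conditions depend only on $\Gamma$. Hence $\tau$ is a function of $\Gamma$, whatever that function may be, and the glass transition line is a line of constant $\Gamma$. The quantities $m_V$, $S_c$, $\Delta C_V$, $x_V$, $c_L$ and $c_G$ are also functions of $\Gamma$ alone, so they are constant on this line and independent of $a$. The derivative $-d\ln\Gamma/d\ln T$ equals 1 on an isochore and $1+\gamma\alpha_LT$ on an isobar. Therefore

$$\frac{m_P}{m_V}=\frac{m_{c,P}}{m_{c,V}}=1+\gamma\alpha_LT. \tag{11}$$

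Together with Eq. (10), this proves Eq. (3).

It remains to eliminate the two expansivities. For both liquid and glass, $e/T$ is a function of $\Gamma$, so that $\rho(\partial e/\partial\rho)_T=\gamma(e-Tc)$. The virial theorem gives $P=\rho T+\gamma\rho e-a\rho^2$, and hence

$$\alpha K=\rho(1+\gamma c),\qquad K=\rho T+\gamma\rho e+\gamma^2\rho(e-Tc)-2a\rho^2. \tag{12}$$

In the combination $K+\gamma T\alpha K$ the heat capacity cancels, leaving

$$K(1+\gamma\alpha T)=(\gamma+1)P+(\gamma-1)a\rho^2\equiv M. \tag{13}$$

Thus $M$ is the same for liquid and glass. Now $c_G\ge0$, being proportional to a mean variance of the energy within basins, and $c_L=c_G+\Delta C_V/N$. It follows that $\lambda\ge1$, and that $M=K_L+\gamma\rho T(1+\gamma c_L)$ is positive. Dividing $K=M-\gamma\rho T(1+\gamma c)$ by $M$ gives

$$\frac{1}{1+\gamma\alpha T}=1-\theta(1+\gamma c). \tag{14}$$

Applied to the glass and inserted in Eq. (10), this is Eq. (4). Applied to the liquid and inserted in Eq. (11), it gives $m_V/m_P=1-\theta(1+\gamma c_L)$. Eliminating $\theta$ gives Eq. (2), and completes the proof.

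Some of the ingredients are known. The kinetic part of Eq. (11) is the standard consequence of density scaling [16], and the scaling of $S_c$ is also established [15,17]. The expression for the total jump belongs with earlier relations between $\gamma$ and the discontinuities at $T_g$ [18]. As a check, Eqs. (8), (10) and (13) give $\Delta C_P/[K_LV(\alpha_L-\alpha_G)]=1/\gamma+\alpha_LT$, which is the relation of Casalini and Roland [18]. What we add is the exact effect of pressure on the division of the jump into its two parts, and the link between that division and the kinetics.

Equation (2) is a quantitative form of the proposal of ref. 1. Since $\lambda\ge1$, it implies $m_P\ge m_V\,x_V/x_P$. The isobaric fragility is enhanced by at least the factor by which the configurational fraction is reduced. Equation (3) shows also that $\Delta C_P/m_P$ varies as $1/x_P$ along the glass transition line. A proportionality between fragility and heat capacity jump [8] therefore holds along this line for the configurational part of the jump, and fails for the calorimetric total whenever $a>0$.

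Equation (4) answers the question about the pair potential for this class of liquids. At zero pressure $a\rho=T+\gamma e$. In terms of the cohesive energy per particle, $E=a\rho-e$, we then have $(\gamma-1)a\rho=\gamma E-T$, and

$$\frac{x_P}{x_V}=1-\frac{(1+nc_G/3)\,T_g}{E-3T_g/n}. \tag{15}$$

The vibrational share generated at constant pressure is thus fixed by the steepness of the repulsion, the heat capacity of the glass, and the cohesion measured in units of $T_g$. For illustration, take $n=12$, $c_G=3/2$, $c_L=2$ and $E=20T_g$. These inputs give $x_P/x_V=0.65$ and $m_P/m_V=1.84$. For $x_V$ near 1, the first figure is of the size reported for the configurational share in selenium and in several molecular liquids [6,19].

The opposite signs found in isochoric simulations and isobaric experiments [4,6] also follow. By Eq. (10), the excess vibrational heat capacity is negative at constant volume and positive at constant pressure precisely when $1<x_V<1+\gamma\alpha_GT$.

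The pressure dependence contains no unknown constant. On the glass transition line $Z=1+\gamma e/T$ is fixed, and

$$\theta=\frac{\gamma}{(\gamma+1)Z-2a\rho/T}.$$

The pressure rises with density along this line, since $dP/d\ln\rho=M>0$. For $a>0$, the quantity $a\rho/T\propto\rho^{1-\gamma}$ falls from $Z$ at zero pressure to 0 at infinite pressure. Hence $\theta$ decreases monotonically, and

$$\frac{(1-x_P/x_V)_{P=0}}{(1-x_P/x_V)_{P\to\infty}}=\frac{(1-m_V/m_P)_{P=0}}{(1-m_V/m_P)_{P\to\infty}}=\frac{n+3}{n-3}. \tag{16}$$

Compression lowers the vibrational share and the fragility together.

The correlation of ref. 1 was made with $S_{ex}$, and this quantity can be treated as well. Let $S^V_{ex}$ and $\Delta U$ be the excess entropy and energy of the liquid over a crystal at the same temperature and *volume*. Both $S^V_{ex}$ and $\Delta U/T$ depend only on $\Gamma$. By the virial theorem, this crystal is at the pressure $P-\gamma\Delta U/V$, and we suppose it to be mechanically stable there. Bringing it to the pressure $P$ lowers its entropy by $\gamma\bar\alpha\Delta U$, where $\bar\alpha$ is the mean of $\alpha_{cr}V_{cr}/V$ over the pressure interval. Thus $S_{ex}=S^V_{ex}+\gamma\bar\alpha\Delta U$.

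Put $y=x_P/x_V$ and $m_{ex}=\Delta C_P/S_{ex}$. The latter is the initial slope of the scaled entropy plot of ref. 1 when crystal and glass have equal heat capacities. Equations (10) and (11) give

$$\frac{m_P}{m_{ex}}=\frac{m_V}{\Delta C_V}\left[y\,S^V_{ex}+(1-y)\,\frac{\bar\alpha}{\alpha_G}\,\frac{\Delta U}{T}\right]. \tag{17}$$

To the extent that crystal and glass expand alike, the ratio of the two fragilities is a weighted mean of two constants. The vibrational share only changes the weights.

The power law in Eq. (1) is not essential. Suppose the energy is $g(\rho)\Phi+U_0(V)$, with $\Phi$ any function of the scaled coordinates. This is the form that describes liquids with hidden scale invariance [20]. The derivation goes through with $\Gamma=g(\rho)/T$ and $\gamma=d\ln g/d\ln\rho>0$. The only new terms in Eq. (12) are independent of $c$, so they merely alter $M$. Equations (2), (3) and (10) then hold with the local value of $\gamma$.

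For an arbitrary potential, write $V\delta p=\gamma\,\delta u+\xi$, with $\gamma$ chosen so that $\xi$ is uncorrelated with $u$. Equations (7) and (9) show that $\Delta C_P$ acquires the extra term $\alpha_L\alpha_G\mathrm{Var}(\xi)$, and $x_P\Delta C_P$ the extra term $-\alpha_L\mathrm{Cov}(s,\xi)$. These are the exact corrections to Eq. (10). Equation (11) is then no longer guaranteed.

The second part of this letter isolates the feature of the liquid that produces these results. A basin whose energy is high by $\delta u$ must expand by $V\delta p/K_G$ to reach the common pressure. To first order it thereby gains the entropy $\alpha_GV\delta p=\gamma\alpha_G\,\delta u$. The virial identity applies equally to the neighborhood of a saddle. Thermal expansion therefore adds entropy in proportion to energy, for basins and transition states alike. We now show that an addition of this kind suffices on any landscape, whatever its physical origin.

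Take any finite connected network at constant pressure. Its basins have enthalpies $h_i$ and vibrational entropies $s_i$, and its transition states have $h_{ij}$ and $s_{ij}$. These are independent of temperature, apart from terms common to all states. Give every state the weight $W=e^{-\beta h+s}$. Let the rate from $i$ to $j$ be $W_{ij}/W_i$, in units of the attempt frequency. We may equally use any rule in which temperature enters only through $W_j/W_i$, such as Metropolis or Glauber dynamics, with or without kinetic constraints.

Now add $bh$ to every $s$. The new weights at $\beta+b$ equal the old weights at $\beta$, so the two master equations are identical. The relaxation time, the shape of each relaxation function, and $S_c$ are all translated by $b$ along the $\beta$ axis. In particular, $\beta_g$ becomes $\beta_g+b$. The static part of this shift underlies refs. 4 and 5. Buchenau [21] has used a related assumption, that minima and saddles lie on one line of energy against volume, to discuss the pressure dependence of $T_g$.

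The size of the shift can be expressed through $x$. As in Eq. (6), $\Delta C_P=\beta^2\mathrm{Var}(h)$ and $x\Delta C_P=\beta\,\mathrm{Cov}(\beta h-s,h)$. Hence

$$\beta x=\beta-\frac{\mathrm{Cov}(s,h)}{\mathrm{Var}(h)}. \tag{18}$$

The addition raises both terms on the right by $b$, so $\beta_gx$ is unchanged. For any landscape with $x>0$ at $T_g$, exactly one member of the family therefore has $x=1$ at its own glass transition. We call this member the bare liquid, and mark its properties with an asterisk. If $s$ is linear in $h$, the bare liquid is the one whose basins all have the same shape, as in the comparison drawn in Fig. 4 of ref. 1. In every case $\beta_g=\beta_g^*/x$.

Both $m$ and $m_c$ are equal to $\beta_g$ times a derivative that the translation leaves unchanged. The variance of $h$ is also unchanged. Consequently

$$\boxed{\;m=\frac{m^*}{x},\qquad m_c=\frac{m_c^*}{x},\qquad \Delta C_P=\frac{\Delta C_P^*}{x^2}.\;} \tag{19}$$

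The fragility $F_{1/2}=2T_g/T_{1/2}-1$ used in ref. 1 satisfies $1-F_{1/2}=2(\beta_g-\beta_{1/2})/\beta_g$. The numerator is unchanged, so

$$1-F_{1/2}=x\,(1-F^*_{1/2}). \tag{20}$$

This holds whether $F_{1/2}$ is read from $\tau$ or from $S_c$. On a plot of kinetic against configurational fragility, vibrational entropy moves every liquid along a straight line toward the point (1,1). Lowering $x$ from 1 to 0.4 multiplies both $m$ and $m_c$ by 2.5, with no change in the nonexponentiality at $T_g$. The direction agrees with the report that the configurational fraction is smaller in more fragile liquids [10].

For the excess entropy, let the reference structure receive the same addition, and let $\Delta H$ be the enthalpy of the liquid in excess of it. At the glass transition $\Delta H$ is the same for all members of the family. The excess entropy is $S_{ex}=S^*_{ex}+b\,\Delta H$, where $b=\beta_g^*(1-x)/x$. With Eq. (19), this gives

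$$\frac{m}{m_{ex}}=\frac{m^*}{\Delta C_P^*}\left[x\,S^*_{ex}+(1-x)\,\frac{\Delta H}{T_g^*}\right], \tag{21}$$

which has the same form as Eq. (17).

These identities hold at every size, and so carry over to the thermodynamic limit wherever it exists. Suppose, as in ref. 1, that the bare liquid reaches the reference structure at a Kauzmann temperature $T_K^*$, where $S^*_{ex}$ and $\Delta H$ both vanish. Then $\Delta H=\int T\,dS^*_{ex}$ lies between $T_K^*S^*_{ex}$ and $T_g^*S^*_{ex}$. For all $0<x\le1$ we obtain

$$\frac{T_K^*}{T_g^*}\;\le\;\frac{m/m_{ex}}{m^*/m^*_{ex}}\;\le\;1. \tag{22}$$

If $T_K^*/T_g^*=0.8$, vibrational entropy can raise the fragility without limit, yet it cannot change the ratio $m/m_{ex}$ by more than 20%. Neither bound can be improved. The upper one is attained at $x=1$. The lower one is approached as $x\to0$ when the bare entropy is gained just above $T_K^*$.

This robustness does not require $S_c$ and $S_{ex}$ to be proportional. If the bare basins have a common shape and $b>0$, Eq. (18) gives $dS_c=(1-bT)\,dS_{ex}$. The ratio $S_c/S_{ex}$ then drifts downward on heating, and lies between $1-bT$ and $1-bT_K$.

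Some condition on the transition states is unavoidable, because their entropies affect $\tau$ and leave the thermodynamics untouched. The condition need not hold exactly, however. For the rates $W_{ij}/W_i$, the longest relaxation time is given by the variational formula

$$\tau=\max_{\psi}\;\frac{\min_{\psi_0}\sum_iW_i(\psi_i-\psi_0)^2}{\sum_{i<j}W_{ij}(\psi_i-\psi_j)^2},$$

where the maximum is over nonconstant functions $\psi$ on the basins. Suppose that the added entropies differ from $bh$ by amounts confined to an interval of width $\eta$. Numerator and denominator then change by factors whose ratio lies between $e^{-\eta}$ and $e^{\eta}$. Hence $\ln\tau$ departs from the translated curve by at most $\eta$, at every temperature. This is informative for a landscape the size of a rearranging region, since $F_{1/2}$ is read over a change of about 20 in $\ln\tau$.

Finally, ref. 1 names two possible sources of the excess vibrational entropy: anharmonicity and low frequency modes. Equation (10) evaluates the anharmonic contribution that acts through thermal expansion. Mode softening can be bounded in the bond lattice model [22], once that model is given real phonons.

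Consider a rigid, unstressed network of $B$ symmetry-equivalent springs, with $D$ vibrational modes. Each spring is either intact, with stiffness $k$, or excited at a cost $\epsilon$, with stiffness $\kappa k$, where $0<\kappa<1$. The vibrational entropy is $s=-\tfrac12\ln\det H$. Here $H=\sum_jk_j\mathbf v_j\mathbf v_j^{\mathsf T}$ is the Hessian on those modes, and $\mathbf v_j$ converts displacements into the extension of spring $j$. By the matrix determinant lemma, exciting spring $j$ raises $s$ by

$$-\tfrac12\ln\left[1-(1-\kappa)\,k\,\mathbf v_j^{\mathsf T}H^{-1}\mathbf v_j\right].$$

Softening other springs can only increase $H^{-1}$ as a quadratic form, so this increment grows as others are excited. In the intact network, the numbers $k\,\mathbf v_j^{\mathsf T}H^{-1}\mathbf v_j$ sum to the trace of the identity. Each therefore equals $\ell=D/B$, which is $6/z$ in a large three-dimensional network of coordination $z$. The increment thus lies between its values for the first and the last spring excited,

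$$s_-=-\tfrac12\ln[1-(1-\kappa)\ell],\qquad s_+=\tfrac12\ln[1+(\kappa^{-1}-1)\ell].$$

The theorem of Fortuin, Kasteleyn and Ginibre [23] applies to any positive distribution of binary variables for which the increment of the log weight, on raising one variable, is nondecreasing in the others. It states that any two increasing functions then have nonnegative covariance. We have just verified its hypothesis. If $\nu$ is the number of excited springs, then $\nu$, $s-s_-\nu$ and $s_+\nu-s$ are all increasing. Equation (18), with $h=\epsilon\nu$, gives at every temperature

$$\frac{Ts_-}{\epsilon}\;\le\;1-x\;\le\;\frac{Ts_+}{\epsilon}. \tag{23}$$

Correlation inequalities of this kind are known for scalar springs, and Yan has described the tendency of vibrational entropy to segregate soft and stiff regions [24]. For an isostatic network $\ell=1$, and the two bounds coincide. The entropy is then exactly linear in the enthalpy, with $b=\ln(1/\kappa)/2\epsilon$. Equations (19) and (20) then apply to any of the Metropolis-type dynamics above, with the constant-shape network as the bare liquid.

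What remains to be calculated are the constants $m_V$ and $x_V$ of a given repulsive landscape. The present results can be tested without them. For laboratory liquids with hidden scale invariance, Eqs. (3) and (10) predict that $x_P(1+\gamma\alpha_GT_g)$ and $m_P/(x_P\Delta C_P)$ are both independent of pressure. Measuring the vibrational entropy at two pressures would show how closely real liquids follow this law.
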